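\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\BC}{\mathbb{C}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\BP}{\mathbb{P}}\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}\newcommand{\CH}{\mathcal{H}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\fa}{\mathfrak{a}}\newcommand{\fp}{\mathfrak{p}}
\newcommand{\Gal}{\mathrm{Gal}}\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rank}{\operatorname{rank}}\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\font\cyr=wncyr10 \newcommand{\Sha}{\hbox{\cyr X}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Congruent Numbers and the Modularity of Heegner Points}
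\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Statement of Results}

An integer $m\geq 1$ is \emph{congruent} when some right triangle with three
rational sides has area $m$. This happens exactly when the twist
$E^{(m)}: mY^2=X^3-X$ of the curve $E: Y^2=X^3-X$ has a rational point of
infinite order. For square-free $m\equiv 5,6,7\bmod 8$ the root number of
$E^{(m)}$ is $-1$, so such a point is expected. Tian \cite{Tian} constructed
one for families of $m$ with arbitrarily many prime factors. This paper gives
a simpler proof of his results, which we first state.

\begin{thm}[Tian]\label{thmA}
Fix $k\geq 0$. Each of the classes $5,6,7$ modulo $8$ contains infinitely many
square-free congruent numbers having exactly $k+1$ odd prime factors.
\end{thm}

\begin{remark}
For one odd prime factor this goes back to Heegner \cite{Heegner}, Birch
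\cite{Birch} and Stephens \cite{Stephens}. Monsky \cite{Monsky} completed that
case and treated two odd prime factors.
\end{remark}

Call $m$ \emph{admissible} if $m\equiv 5,6,7\bmod 8$ and
$$m=en,\qquad e\in\{1,2\},\qquad n=p_0p_1\cdots p_k,$$
where the $p_j$ are distinct odd primes and $p_1,\dots,p_k\equiv 1\bmod 8$.
Let $\CA$ be the class group of $K=\BQ(\sqrt{-2n})$, and consider the condition
\begin{equation}\label{cond}
\dim_{\BF_2}\CA[4]/\CA[2]=
\begin{cases}0&\text{if } n\equiv\pm3\bmod 8,\\
1&\text{if } n\equiv 7\bmod 8.\end{cases}
\end{equation}

\begin{thm}[Tian]\label{thmB}
If $m$ is admissible and \eqref{cond} holds, then
$$\rank E^{(m)}(\BQ)=\ord_{s=1}L(E^{(m)},s)=1,$$
and $\Sha(E^{(m)}/\BQ)$ is finite of odd order.
\end{thm}

Both statements are consequences of the main theorem of \cite{Tian}, which
gives the exact $2$-divisibility of a Heegner point. Let $f:X_0(32)\to E$ be a
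parametrization of degree $2$ over $\BQ$ with $f([\infty])=0$. Put
$w=i\sqrt{2n}$, and let $P\in X_0(32)$ be $[w/8]$ if $n\equiv1\bmod 4$ and
$[(w+2)/8]$ if $n\equiv 3\bmod 4$. Let $H$ be the Hilbert class field of $K$,
put $m^*=(-1)^{(n-1)/2}m$, and let $\chi$ be the character of
$K(\sqrt{m^*})/K$. For square-free $h\neq 1$ write $E_h=E(\BQ(\sqrt h))^-$ for
the group of points over $\BQ(\sqrt h)$ that are negated by conjugation. Thus
$E_{\pm m}\cong E^{(m)}(\BQ)$.

\begin{thm}[{\cite[Theorem 1.5]{Tian}}]\label{main}
Suppose that $m$ is admissible and that \eqref{cond} holds. Then
$f(P)\in E(H(i))$, and the point
$P^\chi(f)=\sum_{\sigma\in\Gal(H(i)/K)}\chi(\sigma)\,\sigma f(P)$ satisfies
$$P^\chi(f)\in 2^{k+1}E_{m^*},\qquad P^\chi(f)\notin 2^{k+2}E_{m^*}+E[2].$$
In particular it has infinite order, and $m$ is congruent.
\end{thm}

\begin{remark}
The proof in \cite{Tian} compares Heegner points attached to different
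imaginary quadratic fields through $L$-functions. It uses Kolyvagin's theorem
\cite{Kolyvagin} to make two points proportional, the Gross--Zagier formula of
Yuan--Zhang--Zhang \cite{YZZ} and local toric integrals to find their ratio,
and two theorems of Zhao \cite{Zhao1,Zhao2} to bound the ratio $2$-adically.
An induction is then carried out separately for $p_0\equiv 3,5,7\bmod 8$. The
later developments \cite{TYZ,CLTZ} of the method also pass through
Gross--Zagier and Waldspurger formulas. The recent preprints \cite{OA1,OA2}
announce the $2$-converse theorem and the $2$-part of the Birch and
Swinnerton-Dyer formula in Selmer corank at most one; see also \cite{BT}.
These go far beyond Theorem \ref{thmB}, with much heavier machinery. We use
nothing from them.
\end{remark}

Our proof of Theorems \ref{main} and \ref{thmA} involves no $L$-function,
height or Euler system, and one induction covers all residue classes. Apart
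from classical facts on complex multiplication, genus theory and modular forms,
it has a single input, Borcherds' theorem that Heegner divisors are the
coefficients of a modular form (Theorem \ref{borcherds}). That theorem is
proved by constructing functions with prescribed divisors, and it asserts
nothing about non-vanishing or divisibility. The theorems of Gross--Zagier and
Kolyvagin appear only at the very end, to pass from Theorem \ref{main} to
Theorem \ref{thmB}.

Here is the method. Let $P_m\in E_m$ be the point corresponding to
$P^\chi(f)$, and put $N=p_1\cdots p_k$. In Section 2 we define a partial trace
$y_m$ of the CM point and describe its Galois conjugates by one transfer
formula. In Section 3 we show that twisted traces of CM points are the
coefficients of a form of weight $3/2$ which lies in a one-dimensional space.
This leads to a relation, modulo torsion,
$$2^{k+2}y_m=\sum_{d\mid N}A_e(d)\,P_{m/d},$$
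with integers $A_e(d)$ that \emph{do not depend on $p_0$}, and $A_e(1)=1$.
What remains is to see that $A_e(d)$ is divisible by $2^{\omega(d)+1}$ when
$d>1$ has $\omega(d)$ prime factors. In Section 4 we read this off from the
same relation, taken for $p_0=5$ or $3$. The key is that $y_m$ can be halved
over an abelian extension of $K$.

\begin{remark}
Several ideas are borrowed. Summing over genus characters and inducting on $k$
is Tian's idea, and the recursive correction of $y_m$ in Proposition
\ref{divide} follows Tian--Yuan--Zhang \cite{TYZ}. Propositions \ref{klein}
and \ref{birch} recast computations of \cite{Monsky,Tian}, which descend from
the argument of Heegner and Birch. Theorem \ref{compare} is a formula of
Gross--Kohnen--Zagier type \cite{GKZ}; see \cite{BO} for twists by genus
characters and \cite{KS} for a similar use of Borcherds' theorem. The forms
that occur in it are Tunnell's \cite{Tunnell}. Through his $L$-value formula,
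Theorem \ref{compare} agrees up to sign with the comparison in
\cite[\S3]{Tian}, and Proposition \ref{even} is equivalent to the lower bounds
of Zhao used there. What is new is the direct proof of these two statements.
\end{remark}

\medskip\noindent{\bf Notations and Conventions}.
Throughout, $m=en$ is admissible and $N=n/p_0$. Condition \eqref{cond} is
assumed only where we say so. For an integer $h\neq0$ put
$\chi_h(\sigma)=\sigma\sqrt h/\sqrt h$, and let $\leg{h}{\cdot}$ be the
corresponding Dirichlet character. For odd $h>0$ put $h^*=(-1)^{(h-1)/2}h$.
We use the twisted Galois action
$$\sigma*u=\chi_m(\sigma)\,\sigma u\qquad (u\in E(\overline\BQ)),$$
whose group of fixed points is $E_m$. We write $u\sim u'$ if $u-u'$ is torsion,
$[x,y]$ for the lattice $\BZ x+\BZ y$, and $q^x=\exp(2\pi ix\tau)$ for $\tau$
in the upper half plane $\CH$.

Let $\Omega$ be the maximal abelian extension of $K$ unramified outside $2$,
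and put
$$M=\BQ(\zeta_8,\sqrt{p_0},\dots,\sqrt{p_k})\subset H(i)\subset\Omega,
\qquad G=\Gal(H(i)/K).$$
Let $G_0\subset G$ and $\CA_0\subset\CA=\Gal(H/K)$ be the subgroups fixing
$\sqrt{p_1},\dots,\sqrt{p_k}$, and put $g=\#2\CA$. By genus theory, the fixed
field of $2\CA$ is $K(\sqrt{p_0^*},\dots,\sqrt{p_k^*})$, and $\CA[2]$ consists
of the $2^{k+1}$ distinct classes of the ideals whose norm divides $n$. Hence
$i\notin H$ and
$$\#\CA_0=2g,\qquad \#G_0=4g,\qquad [H(i):M]=g.$$
Moreover $G_0$ maps onto $\Gal(\BQ(\zeta_8)/\BQ)$ with kernel $\Gal(H(i)/M)$.
Complex conjugation acts on $G$ by inversion. Finally,
$\CA[4]/\CA[2]\cong(2\CA)[2]$.

\section{Modular Parametrization and Genus Points}

The period lattice of $dX/Y$ is a real multiple of $\BZ[i]$. After a real
rescaling we may identify
$$E(\BC)=\BC/2\BZ[i],\qquad E[2]=\{0,\,1,\,i,\,1+i\}.$$
Complex conjugation acts by $u\mapsto\bar u$, and
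$\sigma(iu)=\chi_{-1}(\sigma)\,i\,\sigma u$ for algebraic points $u$. Note that
$u+\bar u$ always lies in the subgroup $\BR/2\BZ$, which contains neither $i$
nor $1+i$.

\begin{lem}\label{torsion}
The torsion subgroup of $E(M)$ is $E[4]$. It is rational over $\BQ(\zeta_8)$,
and $\zeta_8\mapsto\zeta_8^5$ acts on it as multiplication by $-1+2i$.
\end{lem}

\begin{proof}
The points $(X,Y)=(i,1-i)$ and $(1+\sqrt2,2+\sqrt2)$ generate
$E[4]\cong\BZ[i]/4$. The automorphism $\zeta_8\mapsto\zeta_8^5$ acts
$\BZ[i]$-linearly, fixes the first point and moves the second. So it is
multiplication by $1+(1+i)^3=-1+2i$. The residue fields of $M$ have degree at
most $2$, and $\#E(\BF_9)=16$, $\#E(\BF_{25})=32$. Reduction above $3$ and $5$
therefore shows that there is no further torsion.
\end{proof}

For $\tau\in\CH\cup\BP^1(\BQ)$ put $F(\tau)=f([\tau/4])$.

\begin{lem}\label{param}
\begin{enumerate}
\item $F$ maps the imaginary axis into $\BR/2\BZ$, and
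$$F(\tau+1)=iF(\tau),\qquad F\big(-1/(2\tau)\big)=1-F(\tau).$$
\item If $\tau\in K\cap\CH$, then $F(\tau)\in 2E(K^{\rm ab})$.
\end{enumerate}
\end{lem}

\begin{proof}
We use the classical description of $(X_0(32),[\infty])$ as the elliptic curve
$Y^2=X^3+4X$, with newform $\eta(4\tau)^2\eta(8\tau)^2$. Its group of rational
points is cyclic of order $4$, so $\ker f$ is its only rational subgroup of
order $2$.

(1) The differential $dF$ is a real multiple of
$\eta(\tau)^2\eta(2\tau)^2\,dq/q$, and $F(\infty)=0$. So $F$ is a real power
series in $q^{1/4}$ with exponents in $\frac14+\BZ$, which gives the first two
claims. From $\eta(-1/\tau)^2=-i\tau\,\eta(\tau)^2$ we see that $dF$ changes
sign under $\tau\mapsto-1/(2\tau)$. Thus $F(-1/(2\tau))+F(\tau)=F(0)$.
Translation by $1/2$ induces $-1$ on $X_0(32)$, and it sends the rational cusp
$[0]$ to $[1/2]\ne[0]$. Hence $[0]$ has order $4$. So $F(0)$ is a point of
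order $2$ in $\BR/2\BZ$, that is, $F(0)=1$.

(2) Let $\pi:X'\to X_0(32)$ be the double cover given by the matrices
$\gamma\in\Gamma_0(32)$ with $\gamma_{22}\equiv\pm1\bmod 8$. We use the model
over $\BQ$ whose functions have rational $q$-expansions. The group
$\Gamma_0(32)$ has no elliptic elements, and its parabolic elements satisfy
$(\gamma_{22}\mp1)^2\equiv0\bmod 32$. So $\pi$ is unramified, and it is a
$2$-isogeny over $\BQ$ with $[\infty]$ as origin. The dual isogeny must have
kernel $\ker f$. Hence $f\circ\pi=2f'$ for an isomorphism $f':X'\to E$ over
$\BQ$. Finally, points of $K\cap\CH$ map to $X'(K^{\rm ab})$ by
\cite[Theorem 6.31]{Shimura}.
\end{proof}

Our basic CM point is the real point
$$z=F(w/2)=f([w/8]).$$
To describe its conjugates, put $Q(v)=ac-2b^2$ for a triple $v=(a,b,c)$. For an
odd prime $p$ define a function on $\BF_p^3$ by
$$\epsilon_p(v)=\begin{cases}
\leg{a}{p}&\text{if } Q(v)=0,\ a\neq0,\\[2pt]
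\leg{2c}{p}&\text{if } Q(v)=0,\ c\neq0,\\[2pt]
\ 0&\text{otherwise.}\end{cases}$$
The first two lines agree where both apply, because then $2ac=(2b)^2$.

Let $V_n$ be the set of $v\in\BZ^3$ with $Q(v)=n$ and $a>0$. For $v\in V_n$ put
$$\tau_v=\frac{w-2b}{2a},\qquad \fa_v=[a,\,w-2b].$$
Then $\fa_v$ is an ideal of $\CO_K$ of odd norm $a$, and every primitive ideal
of odd norm has this form. Let $\sigma_v\in\Gal(\Omega/K)$ be the inverse of
its Artin symbol. The ideal $(w-2b)\fa_v^{-1}$ has norm $2c$, and no prime
$p\mid n$ divides both $a$ and $c$. So $\chi_{p^*}(\sigma_v)=\epsilon_p(v)$ for
$p\mid n$. Let $\psi=\leg{m/n^*}{\cdot}$, where $m/n^*=1,-2,-1$ for
$m\equiv5,6,7\bmod8$ respectively. We obtain
\begin{equation}\label{genus}
\sigma_v\zeta_8=\zeta_8^a,\qquad
\chi_{m/d}(\sigma_v)=\psi(a)\prod_{p\mid n/d}\epsilon_p(v)\quad\text{for }d\mid N.
\end{equation}

\begin{prop}\label{conj}
The point $z$ is defined over the ring class field $H_4\subset\Omega$ of
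conductor $4$, and $\sigma_vz=i^{ab}F(\tau_v)$ for all $v\in V_n$.
\end{prop}

\begin{proof}
The point $[w/8]$ of $X_0(32)$ corresponds to the pair of lattices
$[8,w]\supset[8,32w]$. Both are modules over $\BZ[4w]$, which gives the first
claim.

Replacing $b$ by $b-a$, and adjusting $c$, preserves $\fa_v$. It adds $1$ to
$\tau_v$ and divides $i^{ab}$ by $i$. By Lemma \ref{param} neither side of the
formula changes, so we may assume $4\mid b$. By the main theorem of complex
multiplication \cite[Theorem 5.4]{Shimura}, $\sigma_v$ sends our pair to the
pair which has the same completions at $2$ and agrees with $\fa_v$ at all odd
primes. This is $[8a,w-2b]\supset[8a,32(w-2b)]$, which is the point
$[\tau_v/4]$.
\end{proof}

\begin{prop}\label{klein}
The point $z$ is defined over $H(i)$. The elements $\alpha=\sigma_{(n,0,1)}$
and $\beta=\sigma_{(2n+1,n,n)}$ generate a subgroup $D\cong(\BZ/2\BZ)^2$ of
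$G_0$, and
$$\delta*z=z+t(\delta)\qquad(\delta\in D),$$
where $t:D\to E[2]$ is the isomorphism with $t(\alpha)=1$ and $t(\beta)=1+i$.
\end{prop}

\begin{proof}
Write $W\tau=-1/(2\tau)$. The points $\tau_v$ of the two triples are $W(w/2)$
and $W(W(w/2)+1)$. Lemma \ref{param} and Proposition \ref{conj} give
$$\alpha z=1-z,\qquad
\beta z=-i^n\big(1-i(1-z)\big)=(-1)^{(n-1)/2}z+(1+i).$$
By \eqref{genus}, $\chi_m(\alpha)=\psi(n)\leg2n=-1$ and
$\chi_m(\beta)=\psi(2n+1)=(-1)^{(n-1)/2}$. Hence $\alpha*z=z+1$ and
$\beta*z=z+1+i$.

The ideal of the second triple is $(1+w)$. So $\beta$ generates the cyclic
group $\Gal(H_4/H)=(\CO_K/4)^\times/\{\pm1\}$ of order $4$. As $\beta$ moves
$i\in H_4$, the fixed field of $\beta^2$ is $H(i)$, and $\beta^2$ fixes $z$.
The ideal of the first triple has square $(n)$, so $\alpha^2=1$ on $H_4$.
Finally, for $j\geq1$ both $\alpha$ and $\beta$ fix $\sqrt{p_j}$, since
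$\leg{2}{p_j}=1$.
\end{proof}

Choose a set $\Phi$ of $g$ representatives for $G_0/D$. Define the
\emph{Heegner point} and the \emph{genus point} by
$$P_m=\sum_{\sigma\in G}\sigma*z,\qquad y_m=\sum_{\phi\in\Phi}\phi*z.$$
Since $z$ is real, $P_m$ is fixed by complex conjugation as well as by the
twisted action of $G$. Thus $P_m\in E_m$.

\begin{prop}\label{genuspoint}
\begin{enumerate}
\item For $\sigma\in G_0$ we have $\sigma*y_m-y_m=t(\sigma^g)$. In particular
$y_m\in E(M)$.
\item If $\sigma\in\Gal(\overline\BQ/\BQ)$ fixes
$\sqrt{p_1},\dots,\sqrt{p_k}$, then $\sigma*y_m-y_m\in E[2]$.
\item $\sum_{\sigma\in G_0}\sigma*z=4y_m$. In particular $P_m\in4E(M)$.
\item $y_m\in 2E(\Omega)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Write $\sigma\phi=\phi'\delta_\phi$, where $\phi\mapsto\phi'$ permutes
$\Phi$ and $\delta_\phi\in D$. Then $\sigma*y_m-y_m=\sum t(\delta_\phi)$, and
$\prod\delta_\phi=\sigma^g$. The group $\Gal(H(i)/M)$ has order $g$, so it
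fixes $y_m$.

(2) By (1) it is enough to treat complex conjugation. It replaces $\Phi$ by the
set of representatives $\Phi^{-1}$, and this changes $y_m$ by an element of
$E[2]$.

(3) The four points of $E[2]$ sum to zero, so $\sum_{\delta\in D}\delta*z=4z$.

(4) By Lemma \ref{param}, $z=2u$ with $u\in E(K^{\rm ab})$. Since $E$ has good
reduction outside $2$, the extension $K(u)/K(z)$ is unramified outside $2$. So
$u\in E(\Omega)$.
\end{proof}

The next proposition is the only point in the proof of Theorem \ref{main} at
which \eqref{cond} enters.

\begin{prop}\label{birch}
Assume \eqref{cond}.
\begin{enumerate}
\item If $n\equiv\pm3\bmod8$ and $\sigma\in G_0$ inverts $\zeta_8$, then
$y_m+\sigma y_m\in\{i,1+i\}$.
\item There is no $u\in E[4]$ such that $\sigma*y_m-y_m=\sigma*u-u$ for all
$\sigma\in G_0$.
\end{enumerate}
\end{prop}

\begin{proof}
On $G$ we have $\chi_m=\chi_{-2e}$. So if $\sigma\in G_0$ inverts $\zeta_8$,
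then $\chi_m(\sigma)=-1$ and
\begin{equation}\label{real}
\sigma*u-u=-(u+\bar u)\in\BR/2\BZ\qquad(u\in E[4]).
\end{equation}

Let $n\equiv\pm3\bmod8$, so that $g$ is odd. By \eqref{genus}, such a $\sigma$
agrees on $M$ with $\beta$ if $n\equiv3$, and with $\alpha\beta$ if
$n\equiv5\bmod 8$. Hence $\sigma*y_m-y_m$ is $t(\beta)=1+i$ or
$t(\alpha\beta)=i$. This proves (1), and (2) follows from \eqref{real}.

Let $n\equiv7\bmod8$. Now $2\CA$ is the subgroup of $\CA_0$ fixing $\sqrt2$.
All of $\CA[2]$ fixes $\sqrt2$, because every $p_j\equiv\pm1\bmod8$. Therefore
\begin{equation}\label{A0}
\CA_0[2]=(2\CA)[2]\qquad\text{when } n\equiv7\bmod 8.
\end{equation}
By \eqref{cond}, $g$ is even and $\CA_0$ has a cyclic Sylow $2$-subgroup. Take
$\sigma\in G_0$ with $\sigma\zeta_8=\zeta_8^5$. Its image in $\CA_0$, a group of
order $2g$, is not a square, so $\sigma^g\neq1$. Also $\sigma^g\in D$ fixes
$i$, whereas $\alpha$ and $\beta$ move it. Thus $\sigma^g=\alpha\beta$, and
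$$\sigma*y_m-y_m=i,\qquad \beta*y_m-y_m=t(\beta^g)=0.$$
Suppose that $u$ exists. As $\beta$ inverts $\zeta_8$, \eqref{real} gives
$u+\bar u=0$, so $u\equiv0$ or $i/2$ modulo $E[2]$. By Lemma \ref{torsion},
$\sigma*u-u=(\pm(-1+2i)-1)u$ is then $0$, $1$ or $1+i$. It is never $i$, a
contradiction.
\end{proof}

\section{Comparison of Heegner Points by Modularity}

Let $\theta(\tau)=\sum_{x\in\BZ}q^{x^2}$. For $e\in\{1,2\}$ define integers
$A_e(d)$, with $A_e(1)=1$, by
$$T_e(\tau)=\eta(\tau)\,\eta(2\tau)\,\theta(2\tau/e)
=\sum_{d\equiv1\bmod 8}A_e(d)\,q^{d/8}.$$
This section proves the following comparison between the fields $K$ and
$\BQ(\sqrt{-2n/d})$.

\begin{thm}\label{compare}
For every $d\mid N$ we have
$\ \sum_{\sigma\in G}\chi_{m/d}(\sigma)\,\sigma z\sim A_e(d)\,P_{m/d}$.
\end{thm}

We first recall the modularity theorem. Identify $v=(a,b,c)\in\BQ^3$ with the
binary form $2aX^2+4bXY+cY^2$, of discriminant $-8Q(v)$. If $Q(v)>0$, this form
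has a unique root $\tau_v=\tau_{-v}$ in $\CH$, in agreement with Section 2. The
group $\SL_2(\BZ)$ acts on $\BQ^3$ preserving $Q$, with
$\tau_{\gamma v}=\gamma\tau_v$. Let $Q_0$ be a positive rational multiple of
$Q$, and put $(v,v')=Q_0(v+v')-Q_0(v)-Q_0(v')$. Let $\Lambda\subset\BQ^3$ be a
lattice on which $Q_0$ is integral, and let $\Lambda'$ be its dual.

\begin{thm}[Borcherds]\label{borcherds}
Let $\Gamma\subset\SL_2(\BZ)$ be a torsion-free congruence subgroup which
preserves $\Lambda$ and acts trivially on $\Lambda'/\Lambda$. Let
$\lambda:\mathrm{Div}(\Gamma\backslash\CH)\to\BC$ be a homomorphism that kills
the divisors of modular functions. Then the series
$$\Theta_\mu(\tau)=\sum_{v\in\Gamma\backslash(\mu+\Lambda),\ Q_0(v)>0}
\lambda(\tau_v)\,q^{Q_0(v)}\qquad(\mu\in\Lambda'/\Lambda)$$
are the components of a holomorphic modular form of weight $3/2$ for the Weil
representation of $(\Lambda'/\Lambda,Q_0)$.
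\end{thm}

This is \cite[Theorem 4.5]{B1} for the lattice $(\Lambda,-Q_0)$ of signature
$(2,1)$. The Galois conjugates allowed there are unnecessary by
\cite[Theorem 5.6]{McGraw}. There is no constant term because $\eta^{24}$ has
no zero in $\CH$; compare \cite[Example 5.1]{B1}.

We need two standard formulas for the Weil representation
\cite[\S3 and Theorem 5.4]{B2}. For a function $\varphi$ on $\Lambda'/\Lambda$
put $\Theta_\varphi=\sum_\mu\varphi(\mu)\Theta_\mu$. Then, for a constant $C$,
\begin{equation}\label{S}
\tau^{-3/2}\Theta_\varphi(-1/\tau)=C\,\Theta_{\widehat\varphi}(\tau),\qquad
\widehat\varphi(\nu)=\sum_\mu\varphi(\mu)\exp\big(-2\pi i(\mu,\nu)\big).
\end{equation}
Put $J(\gamma,\tau)=\theta(\gamma\tau)/\theta(\tau)$. If $\gamma\in\SL_2(\BZ)$
is diagonal modulo the level of $\Lambda$, then
\begin{equation}\label{diag}
\Theta_{\gamma_{11}\mu}(\gamma\tau)
=\leg{2\,[\Lambda':\Lambda]}{\gamma_{22}}J(\gamma,\tau)^3\,\Theta_\mu(\tau).
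\end{equation}

Next we characterize $T_e$ by conditions that are easy to test.

\begin{lem}\label{unique}
Let $\Theta$ be a holomorphic modular form of weight $3/2$, of any level, such
that
\begin{enumerate}
\item[(a)] the exponents of $q$ in $\Theta(\tau)$ lie in $\frac18+\BZ$;
\item[(b)] the exponents of $q$ in $\tau^{-3/2}\Theta(-1/\tau)$ lie in
$\frac1{16}+\frac18\BZ$;
\item[(c)] for some positive multiple $R$ of $8$, we have
$\Theta(\gamma\tau)=\leg{e}{\gamma_{22}}J(\gamma,\tau)^3\Theta(\tau)$ for all
$\gamma\in\SL_2(\BZ)$ that are diagonal modulo $R$.
\end{enumerate}
Then $\Theta$ is a constant multiple of $T_e$.
\end{lem}

\begin{proof}
The form $T_e$ satisfies (a). It satisfies (b) because
$\tau^{-3/2}T_e(-1/\tau)$ is a multiple of
$\eta(\tau)\eta(\tau/2)\theta(e\tau/8)$. For (c), recall that
$\eta(8\tau)\eta(16\tau)$ has weight $1$, level $128$ and character
$\leg{-2}{\cdot}$; see \cite{Tunnell}. So for $\gamma$ diagonal modulo $16$,
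the function $\eta(\tau)\eta(2\tau)$ has automorphy factor
$\leg{2}{\gamma_{22}}J^2$, while $\theta(2\tau/e)$ has factor
$\leg{2/e}{\gamma_{22}}J$.

Subtracting a multiple of $T_e$, we may thus assume that $\Theta=O(q^{9/8})$.
In weight $12$, conditions (a), (b), (c) make $\Theta^8$ invariant under
$$U=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
U'=\begin{pmatrix}1&0\\8&1\end{pmatrix},\qquad
\text{and all $\gamma$ diagonal modulo $R$}.$$
These generate $\Gamma_0(8)$. Indeed, given $\gamma\in\Gamma_0(8)$, a power of
$U$ on the left makes $\gamma_{11}$ prime to $R$. A power of $U'$ on the left
and a power of $U$ on the right then clear $\gamma_{21}$ and $\gamma_{12}$
modulo $R$.

A non-zero form of weight $12$ on $\Gamma_0(8)$ has $12$ zeros. But $\Theta^8$
vanishes to order at least $9$ at $\infty$. By (b) it vanishes to order at
least $4$ at the cusp $0$, which has width $8$. Hence $\Theta=0$.
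\end{proof}

\begin{proof}[Proof of Theorem \ref{compare}]
Put $m_0=m/d$ and $n_0=n/d$. Take
$$Q_0=\frac{Q}{8n_0},\qquad \Lambda'=\BZ\times\tfrac12\BZ\times\BZ,\qquad
\Lambda=8n_0\Lambda'.$$
Here $(v,v')=(ac'+a'c-4bb')/(8n_0)$, so $\Lambda'$ is dual to $\Lambda$, and
$[\Lambda':\Lambda]=(8n_0)^3$. Let $\Gamma\subset\Gamma(8)$ be a principal
congruence subgroup as in Theorem \ref{borcherds}. The map $F$ is
$\Gamma$-invariant, and it sends the cusps into $E[2]$ by Lemma \ref{param}.
Let $\lambda_0:E(\BC)\to\BC$ be any $\BZ[i]$-linear map. It kills torsion, so
by Abel's theorem $\lambda=\lambda_0\circ F$ kills the divisors of modular
functions. Define a function on $\Lambda'/\Lambda$ by
$$\varphi(v)=\begin{cases}
i^{ab}\,\psi(a)\prod_{p\mid n_0}\epsilon_p(v)
&\text{if $b\in\BZ$ and $Q(v)\equiv n_0\bmod 8$},\\
0&\text{otherwise.}\end{cases}$$
We check that $\Theta_\varphi$ satisfies the conditions of Lemma \ref{unique}.

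(a) On the support of $\varphi$ we have $Q(v)\equiv n_0\bmod 8n_0$.

(b) By \eqref{S}, we must show that $2Q(v')$ is an odd multiple of $n_0$
whenever $\widehat\varphi(v')\neq0$. Translation by $(0,2n_0,0)$ changes the
sign of $\varphi$, and this vector pairs with $v'$ to $-b'$. So
$b'\in\frac12+\BZ$, and $2Q(v')=2a'c'-(2b')^2$ is odd. Now let $p\mid n_0$. By
the Chinese remainder theorem, $\widehat\varphi(v')$ has a factor
$$\sum_{v\in\BF_p^3}\epsilon_p(v)\,\xi^{\,ac'+a'c-4bb'},$$
where $\xi$ is a primitive $p$th root of unity. The non-zero solutions of
$Q(v)=0$ are $v=x\,(X^2,XY,2Y^2)$ with $x\in\BF_p^\times$ and
$(X:Y)\in\BP^1(\BF_p)$, and for these $\epsilon_p(v)=\leg xp$. So the factor is
a Gauss sum times
$$\sum_{(X:Y)\in\BP^1(\BF_p)}\leg{c'X^2-4b'XY+2a'Y^2}{p}.$$
The binary form here has discriminant $-8Q(v')$. If this is prime to $p$, the
sum vanishes, because the smooth conic $Z^2=c'X^2-4b'XY+2a'Y^2$ has $p+1$
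points. Hence $p\mid 2Q(v')$.

(c) For $h$ prime to $2n_0$ we have
$\varphi(hv)=\psi(h)\leg{h}{n_0}\varphi(v)=\leg{m_0}{h}\varphi(v)$. In
particular $\varphi$ is even. The symbol in \eqref{diag} is
$\leg{n_0}{\gamma_{22}}$, and $m_0=en_0$, so (c) follows.

Thus $\Theta_\varphi$ is a multiple of $T_e$. We now compute its coefficient of
$q^{d/8}$. The vectors that contribute are $\pm v$ with $v\in V_n$. By
\eqref{genus} and Proposition \ref{conj},
$$\varphi(v)\lambda(\tau_v)=\lambda_0\big(\chi_{m_0}(\sigma_v)\,\sigma_vz\big)
\qquad(v\in V_n).$$
The right side depends only on the class of $\fa_v$, because
$\Gal(H(i)/H)=\{1,\beta\}$ and $\chi_{m_0}(\beta)\beta z=\beta*z\sim z$. The
group $\Gamma_0(2)$ acts on $V_n$ with stabilizers $\{\pm1\}$, and its orbits
correspond bijectively to the classes of the $\fa_v$. Indeed, the point
$\tau_v$ of $\Gamma_0(2)\backslash\CH$ is the homothety class of the pair
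$[1,\tau_v]\supset[1,2\tau_v]$, which is that of $\fp^{-1}\fa_v\supset\fa_v$
for the prime $\fp$ above $2$. With $\kappa=[\Gamma_0(2):\pm\Gamma]$, the
coefficient of $q^{d/8}$ is therefore
$$\kappa\,\lambda_0\Big(\sum_{\sigma\in G}\chi_{m_0}(\sigma)\,\sigma z\Big).$$
The same computation, with $(m_0,1)$ in place of $(m,d)$, shows that the
coefficient of $q^{1/8}$ is $\kappa\,\lambda_0(P_{m_0})$. The first coefficient
is $A_e(d)$ times the second. As the maps $\lambda_0$ separate the points of
$E(\BC)$ modulo torsion, the theorem follows.
\end{proof}

\section{Induction on Quadratic Twists}

On $G$, the function
$\sum_{d\mid N}\chi_{m/d}=\chi_m\prod_{j=1}^k(1+\chi_{p_j})$ equals $2^k\chi_m$
on $G_0$ and vanishes elsewhere. Sum Theorem \ref{compare} over $d$ and use
Proposition \ref{genuspoint}(3). For every admissible $m$ we get
\begin{equation}\label{key}
2^{k+2}y_m\sim\sum_{d\mid N}A_e(d)\,P_{m/d}.
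\end{equation}
Fix $e$, and put $\ell(d)=A_e(d)/2^{\omega(d)}$, where $\omega(d)$ is the number
of prime factors of $d$. We use \eqref{key} twice, first to divide the Heegner
points and then to divide the coefficients.

\begin{prop}\label{divide}
Suppose that $\ell(d)\in2\BZ$ for all divisors $d>1$ of $N$. Then there is a
point $r_m\in E(M)$ such that
$$r_m-y_m\in\sum_{1<d\mid N}2\BZ\,y_{m/d},\qquad P_m=2^{k+2}r_m,\qquad
2r_m\in E_m.$$
\end{prop}

\begin{proof}
By induction on $k$ we may define
$$r_m=y_m-\sum_{1<d\mid N}\ell(d)\,r_{m/d},$$
the sum being empty for $k=0$. The first property is clear. Since
$2^{k+2}\ell(d)r_{m/d}=A_e(d)P_{m/d}$ for $d>1$, relation \eqref{key} gives
$P_m\sim2^{k+2}r_m$. Both sides lie in $4E(M)$, which is torsion-free by Lemma
\ref{torsion}. So they are equal.

As $P_m\in E_m$, it follows that $\sigma*r_m-r_m\in E[4]$ for all $\sigma$ in
the abelian group $\Gal(M/\BQ)$. Let $s$ be the element which moves
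$\sqrt{p_0}$ and fixes $\zeta_8,\sqrt{p_1},\dots,\sqrt{p_k}$. Its twisted
action on $E[4]$ is $-1$. Hence
$$(\sigma-1)*(r_m+s*r_m)=(1+s)*(\sigma*r_m-r_m)=0$$
for all $\sigma$, that is, $r_m+s*r_m\in E_m$. On the other hand
$s*r_m-r_m\in E[2]$, by Proposition \ref{genuspoint}(2) applied to each $m/d$.
Thus $2r_m\in E_m$.
\end{proof}

\begin{prop}\label{even}
Let $N=p_1\cdots p_k>1$ be a product of distinct primes $\equiv1\bmod8$. Then
$\ell(N)\in2\BZ$.
\end{prop}

\begin{proof}
We use induction on $k$. Since $\ell(N)$ does not involve $p_0$, we are free to
choose that prime. Take $p_0=5$ if $e=1$ and $p_0=3$ if $e=2$, and put
$m_0=ep_0\in\{5,6\}$ and $m=m_0N$. By the induction hypothesis, Proposition
\ref{divide} applies to $m/d$ for every divisor $d>1$ of $N$, and
$r_{m_0}=y_{m_0}$. By Proposition \ref{genuspoint}(4) we can write $y_m=2u_0$
with $u_0\in E(\Omega)$. Then \eqref{key} becomes
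\begin{equation}\label{key2}
2u_0=2^{-k-2}P_m+\sum_{1<d\mid N}\ell(d)\,r_{m/d}
\qquad\text{in } E(\Omega)\otimes\BQ.
\end{equation}

In $\Gal(\Omega/\BQ)$, let $\iota$ be complex conjugation, and let $s_0,s_1$
generate inertia groups above $p_0,p_1$. These are three involutions outside
the abelian subgroup $\Gal(\Omega/K)$ of index $2$. Their product
$\rho=\iota s_0s_1$ is again an involution, since
$$\rho^2=(\iota s_0)(s_1\iota)(s_0s_1)=(\iota s_0)(s_0s_1)(s_1\iota)=1.$$
It moves $\sqrt{p_0}$ and $\sqrt{p_1}$ and fixes the other $\sqrt{p_j}$. So
$\chi_{m/d}(\rho)=-1$ exactly when $p_1\mid d$. On $\zeta_8$ and on
$E(\Omega)[2^\infty]$, which are unramified at odd primes, $\rho$ acts as
complex conjugation.

Applying $(1-\rho)/2$ to \eqref{key2}, we find that $\ell(N)\,y_{m_0}=u$ in
$E(\Omega)\otimes\BQ$, where
$$u=(u_0-\rho u_0)-\sum_{p_1\mid d\mid N,\ d\neq N}
\frac{\ell(d)}{2}\cdot(2r_{m/d})\ \in E(\Omega).$$
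The coefficients $\ell(d)/2$ are integers, $2r_{m/d}\in E_{m/d}$, and
$\rho^2=1$. Hence $u+\rho u=0$ exactly, and not only modulo torsion.

Suppose that $\ell(N)\notin2\BZ$. Then $\ell(N)$ is an odd integer divided by a
power of $2$. So there are integers $h,h'$, with $h$ odd, such that
$u_1=hy_{m_0}-h'u$ is torsion of $2$-power order. Applying $1+\rho$ gives
$$h\,(y_{m_0}+\rho y_{m_0})=u_1+\bar u_1\in\BR/2\BZ.$$
But $\rho$ fixes $\sqrt{-2p_0}$ and inverts $\zeta_8$. The fields
$\BQ(\sqrt{-10})$ and $\BQ(\sqrt{-6})$ have class number $2$, so Proposition
\ref{birch}(1) applies to $m_0$. It shows that the left side is $i$ or $1+i$, a
contradiction.
\end{proof}

\section{Proofs of the Main Results}

\begin{proof}[Proof of Theorem \ref{main}]
If $n\equiv1\bmod4$, then $f(P)=z$, $m^*=m$ and $P^\chi(f)=P_m$. If
$n\equiv3\bmod4$, then $f(P)=F(w/2+1)=iz$ and $m^*=-m$, so that
$P^\chi(f)=iP_m$ and $E_{m^*}=iE_m$. In both cases $f(P)\in E(H(i))$ by
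Proposition \ref{klein}, and it suffices to prove the two assertions for $P_m$
and $E_m$.

By Proposition \ref{even}, the hypothesis of Proposition \ref{divide} always
holds. Hence
$$P_m=2^{k+1}(2r_m)\in2^{k+1}E_m.$$
Suppose that $P_m\in2^{k+2}u'+E[2]$ with $u'\in E_m$. Then $u=r_m-u'$ is a
torsion point of $E(M)$, so it lies in $E[4]$. By Proposition
\ref{genuspoint}(2), the twisted action of $G_0$ fixes every $2y_{m/d}$, and
hence it fixes $r_m-y_m$. Therefore
$$\sigma*y_m-y_m=\sigma*r_m-r_m=\sigma*u-u\qquad(\sigma\in G_0),$$
contrary to Proposition \ref{birch}(2). Finally, $P_m$ is a non-zero element of
the torsion-free group $4E(M)$, so it has infinite order.
\end{proof}

For the other two theorems we express \eqref{cond} by Hilbert symbols.

\begin{lem}\label{symbols}
Condition \eqref{cond} holds if and only if no divisor $d>1$ of $N$ satisfies
$(d,n)_{p_j}=1$ for all $1\leq j\leq k$.
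\end{lem}

\begin{proof}
For $j\geq1$, the ideal of norm $d\mid n$ acts on $\sqrt{p_j}$ by
$(d,-2n)_{p_j}=(d,n)_{p_j}$. This is $1$ when $d=n$. So the stated condition
says that $\CA_0[2]$ has order $2$. For $n\equiv7\bmod8$ this is \eqref{cond},
by \eqref{A0}. For $n\equiv\pm3\bmod8$, the ideal of norm $n$ acts on
$\sqrt{p_0^*}$ by $\leg{2}{p_0}=-1$. So $(2\CA)[2]$ has index $2$ in
$\CA_0[2]$, and we get \eqref{cond} again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Take $ep_0=5$, $6$ or $7$. By Dirichlet's theorem there are infinitely many
such choices of $p_0$ in the same class modulo $8$. For each of them we can
choose primes $p_1,\dots,p_k\equiv1\bmod8$ which are non-residues modulo $p_0$
and residues modulo one another. If $p_j\mid d\mid N$, then
$(d,n)_{p_j}=\leg{n/d}{p_j}=-1$. So \eqref{cond} holds by Lemma \ref{symbols},
and $m$ is congruent by Theorem \ref{main}.
\end{proof}

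\begin{proof}[Proof of Theorem \ref{thmB}]
Since $P^\chi(f)$ has infinite order, the Gross--Zagier formula
\cite[Theorem 1.2]{YZZ} shows that
$L(E/K,\chi,s)=L(E^{(m)},s)L(E^{(2/e)},s)$ has non-zero derivative at $s=1$.
The first factor has root number $-1$, so it has a simple zero there. By the
theorem of Gross--Zagier and Kolyvagin \cite{GZ,Kolyvagin}, $E^{(m)}(\BQ)$ has
rank $1$ and $\Sha=\Sha(E^{(m)}/\BQ)$ is finite.

It remains to do a $2$-descent \cite[Chapter X]{Silverman}. On the model
$Y^2=X^3-m^2X$, the map $(X-m,X+m)$ realizes the $2$-Selmer group as a group of
pairs of square classes generated by $-1,2,p_0,\dots,p_k$. The $2$-torsion
points give
$$(1,1),\qquad(-m,m),\qquad(2,2m),\qquad(-2m,2).$$
At each $p\mid n$ these four classes are distinct, so they fill the local
image, which has order $4$. The Selmer group is therefore $E[2]\oplus S$, where
$S$ consists of the Selmer classes that are trivial at $p_0$.

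A coordinate of an element of $S$ has the form $\varepsilon d$ with
$\varepsilon\in\{\pm1,\pm2\}$ and $d\mid N$. For $j\geq 1$, both $-1$ and $2$
are squares at $p_j$. So $d$ is $1$ or $n$ up to squares there, and
$(d,n)_{p_j}=1$. Lemma \ref{symbols} gives $d=1$. Only two of $\pm1,\pm2$ are
squares at $p_0$, so $\#S\leq4$. Hence
$$\rank E^{(m)}(\BQ)+\dim_{\BF_2}\Sha[2]\leq2.$$
The rank is $1$, and $\dim_{\BF_2}\Sha[2]$ is even by Cassels' pairing, since
$\Sha$ is finite. Thus $\Sha[2]=0$.
\end{proof}

\end{document}
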